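\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Brownian motion with jump boundary in a ball]{On the spectral gap of Brownian motion with jump boundary in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral gap of one-dimensional Brownian motion with jump boundary is known to equal the second Dirichlet eigenvalue, whatever the jump distribution. We prove that the same statement holds in the $d$-dimensional ball if and only if $d\le 7$. For $d\ge 8$ the gap can be determined by non-real eigenvalues, and for $d\ge 11$ it can be smaller than the first Dirichlet eigenvalue. This answers two questions of Ben-Ari and Pinsky in the case of the Laplacian. In dimension one we also construct an efficient coupling which is Markovian and works for every jump distribution.
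\end{abstract}

\maketitle

\section{Introduction and Notation}

Brownian motion with jump boundary (BMJB) in a bounded domain $D\subset\mathbb{R}^d$ moves like a Brownian motion inside $D$. Each time it reaches $\partial D$, it is restarted from an independent point with a fixed law $\nu$, the jump distribution. The process converges to equilibrium at an exponential rate $\gamma_1(\nu)$, called the spectral gap (see \cite{GK}, \cite{BaP1}, \cite{BaP2}). It is not reversible, and the rate is rarely known explicitly.

The interval is an exception. There $\gamma_1(\nu)$ equals the second Dirichlet eigenvalue $\lambda_1^D$ for every $\nu$. This follows from \cite{BaP1} and the theorem of Leung, Li and Rakesh \cite{LLR} that the spectrum is real. The main theorem of Kolb and W\"ubker \cite{KW} states this identity together with the existence of an efficient coupling. The known examples in higher dimensions point the other way. The identity fails in a square for a suitable point mass $\nu$, and in the cube with uniform $\nu$ it holds only for $d\le10$ \cite[Propositions 3 and 1]{BaP1}. In the three-dimensional ball the spectrum need not be real \cite{LLR}. To our knowledge the identity has not been established for all $\nu$ in any domain of dimension $d\geq 2$.

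Our \textit{first} main result (Theorems \ref{t:low} and \ref{t:high}) extends the one-dimensional theorem to balls and determines exactly how far it extends:
\begin{equation*}
\gamma_1(\nu)=\lambda_1^D\ \text{ for every jump distribution $\nu$ on the ball $D\subset\mathbb{R}^d$}\quad\Longleftrightarrow\quad d\le 7 .
\end{equation*}
No symmetry or regularity of $\nu$ is assumed. Since non-real eigenvalues do occur, the task for $d\le7$ is to keep them out of a half-plane, simultaneously for all $\nu$. We do so by showing that a certain spiral stays on one side of the tangent at its endpoint.

The failure in high dimensions bears on Questions 1 and 2 of Ben-Ari and Pinsky \cite{BaP1}. They asked whether the eigenvalue determining the gap is always real, and whether $\gamma_1(\nu)$ always exceeds the first Dirichlet eigenvalue $\lambda_0^D$. Kolb and W\"ubker \cite{KW2} gave negative answers for an operator with a large constant drift. For operators without drift, the first question is stated as open by Krej\v{c}i\v{r}\'{\i}k, Lotoreichik, Pankrashkin and Tu\v{s}ek \cite{KLPT}, who prove positive results for perturbations of the uniform distribution. We show that both answers are negative for the Laplacian in a ball, the first for all $d\ge8$ and the second for all $d\ge11$.

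Our \textit{second} main result (Theorem \ref{t:coupling}) strengthens the coupling assertion of \cite{KW}. The construction given there requires $\nu$ to have compact support and uses the same jump at two different times. Ben-Ari, Panzo and Tripp \cite{BPT}, working with the random walk version, observed that it is therefore not Markovian unless $\nu$ is a point mass, and asked what Markovian couplings can achieve. For BMJB in an interval and arbitrary $\nu$ we give a Markovian coupling whose coupling time has a tail of order $e^{-\lambda_1^Dt}$, with no polynomial correction.

In section 2 we reduce the problem in the ball to a scalar equation. Section 3 treats the dimensions $d\le 7$ and section 4 the dimensions $d\ge8$. Each of these two sections uses one short table of numerical values. The coupling is the subject of section 5, and section 6 lists what remains open.

\subsection{Notation}
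By scaling we may take $D=\{x\in\mathbb{R}^d:|x|<1\}$. A jump distribution is any probability measure $\nu$ on $D$. We write $(X_t)_{t\ge0}$ for the BMJB and $\mu^\nu$ for its invariant distribution. Let $\Sigma_\nu$ be the set of those $\lambda\in\mathbb{C}\setminus\{0\}$ for which
\begin{equation}\label{e:ev}
-\tfrac12\Delta u=\lambda u\ \text{ in } D,\qquad u|_{\partial D}=\int_D u\,d\nu
\end{equation}
has a solution $0\neq u\in C^2(\overline D)$. By \cite[Theorem 1]{BaP2}, restated as Theorem BP in \cite{BaP1},
\begin{equation}\label{e:gap}
\gamma_1(\nu):=-\lim_{t\to\infty}\frac1t\log\sup_{x\in D}\bigl\|\mathbb{P}_x(X_t\in\cdot)-\mu^\nu\bigr\|_{TV}=\inf\{\Re\lambda:\lambda\in\Sigma_\nu\}>0 .
\end{equation}

We use standard facts on Bessel functions, for which we refer to \cite{W}. Let $j_{\alpha,n}$ be the $n$-th positive zero of $J_\alpha$; it increases with $\alpha$. Put $l_n=j_{d/2-1,n}^2$ and $m_n=j_{d/2,n}^2$. The two lowest Dirichlet eigenvalues of $-\frac12\Delta$ in $D$ are
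\[
\lambda_0^D=l_1/2\quad\text{and}\quad\lambda_1^D=m_1/2 .
\]
The first is simple with a radial eigenfunction, and the second has multiplicity $d$. The functions
\begin{equation}\label{e:fg}
f(z)=\sum_{k=0}^\infty\frac{(-z/4)^k}{k!\,(\frac d2)_k}=\prod_{n=1}^\infty\Bigl(1-\frac z{l_n}\Bigr),\qquad
g(z)=\sum_{k=0}^\infty\frac{(-z/4)^k}{k!\,(\frac d2+1)_k}=\prod_{n=1}^\infty\Bigl(1-\frac z{m_n}\Bigr),
\end{equation}
where $(c)_k=c(c+1)\cdots(c+k-1)$, are entire of order $1/2$. The smooth radial solutions of $-\Delta u=zu$ are the multiples of $f(z|x|^2)$. From the series one reads off
\begin{equation}\label{e:ode}
f'=-\frac{g}{2d},\qquad zg'=\frac d2(f-g),\qquad 4zg''+2(d+2)g'+g=0,
\end{equation}
and hence
\begin{equation}\label{e:pf}
\frac{f(z)}{zf'(z)}=-\frac{2d}{z}-4\frac{g'(z)}{g(z)}=-\frac{2d}z+4\sum_{n=1}^\infty\frac1{m_n-z}.
\end{equation}
For $\Im z>0$ and $m>0$ let $\vartheta(z,m)=-\arg(1-z/m)\in(0,\pi)$, and set
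\[
\chi(z)=\sum_{n=1}^\infty\vartheta(z,l_n),\qquad\theta(z)=\sum_{n=1}^\infty\vartheta(z,m_n).
\]
Then $f=|f|e^{-i\chi}$ and $g=|g|e^{-i\theta}$. As $\vartheta(z,m)$ is strictly decreasing in $m$, we have $0<\theta<\chi$, and $\theta(sz)$ is strictly increasing in $s>0$.

\section{An upper bound and the radial eigenvalues}

The inequality $\gamma_1(\nu)\le\lambda_1^D$ holds in every dimension, and only radial eigenfunctions can make it strict. The next lemma is close to \cite[Theorem 2]{BaP1}. In the ball it has a direct proof which needs no assumption on $\nu$.

\begin{lemma}\label{l:red}
Let $d\ge2$ and consider the equation
\begin{equation}\label{e:char}
\int_D\bigl(f(z|x|^2)-f(z)\bigr)\,\nu(dx)=0,\qquad z\in\mathbb{C}\setminus\{0\}.
\end{equation}
\begin{enumerate}
\item $\lambda_1^D\in\Sigma_\nu$.
\item If $z$ solves \eqref{e:char}, then $z/2\in\Sigma_\nu$. Every other element of $\Sigma_\nu$ is real and at least $\lambda_1^D$.
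\item Equation \eqref{e:char} has no real solution $z\le m_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The Dirichlet eigenspace of $\lambda_1^D$ has dimension $d\ge2$. It therefore contains some $u\ne0$ with $\int u\,d\nu=0$, and this $u$ solves \eqref{e:ev}.

(2) Equation \eqref{e:char} says precisely that $f(z|x|^2)$ solves \eqref{e:ev} with $\lambda=z/2$. This accounts for all radial solutions. If $u$ is a non-radial solution and $\bar u$ is its average over rotations, then $u-\bar u$ is a non-radial Dirichlet eigenfunction for $\lambda$, because $u$ is constant on $\partial D$. Hence $\lambda\ge\lambda_1^D$.

(3) By \eqref{e:ode}, $f$ is strictly decreasing on $(-\infty,m_1]$. The integrand in \eqref{e:char} thus has the sign of $z$ at every $x\in D$.
\end{proof}

\section{Rate of Convergence: Dimensions up to seven}

\begin{theorem}\label{t:low}
Let $D$ be the unit ball in $\mathbb{R}^d$, $2\le d\le7$. For every jump distribution $\nu$ we have
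\[
\gamma_1(\nu)=\lambda_1^D=\tfrac12\,j_{d/2,1}^2 .
\]
Moreover, $\lambda_1^D$ is the only element of $\Sigma_\nu$ in the closed half-plane $\{\Re\lambda\le\lambda_1^D\}$.
\end{theorem}

To eliminate $\nu$ from the problem we introduce, for $0\le s\le1$,
\begin{equation}\label{e:M}
M_s(z)=\frac{f(z)-f(sz)}{zf'(z)}=\int_s^1\frac{g(tz)}{g(z)}\,dt .
\end{equation}
We will show that $\Im M_s(z)>0$ whenever $s<1$, $\Re z\le m_1$ and $\Im z>0$. Geometrically, the curve $s\mapsto f(sz)$ then lies on one side of its tangent at $s=1$, so its endpoint is not an average of its other points. The maximum principle will reduce the claim to the \textit{critical line}
\[
z_\beta=m_1(1+i\beta),\qquad\beta>0 .
\]
Throughout this section $2\le d\le 7$.

\subsection{Auxiliary results}
For $n\ge2$ put $y_n=m_1/(m_n-m_1)$. The product in \eqref{e:fg} becomes
\begin{equation}\label{e:shift}
g\bigl(m_1(1+t)\bigr)=-t\prod_{n\ge2}\frac{1-ty_n}{1+y_n}.
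\end{equation}
In particular
\begin{equation}\label{e:line}
|g(z_\beta)|=\beta\prod_{n\ge2}\frac{\sqrt{1+\beta^2y_n^2}}{1+y_n},\qquad
\theta(z_\beta)=\frac\pi2+\sum_{n\ge2}\arctan(\beta y_n).
\end{equation}
We also need the quantities
\[
Q(\beta)=1+\sum_{n\ge2}\frac{\beta^2y_n^2}{1+\beta^2y_n^2},\qquad
\phi(\beta)=\sum_{n\ge2}\arctan(\beta y_n)-\arctan\beta .
\]

\begin{lemma}\label{l:num}
The following estimates hold.
\begin{enumerate}
\item $|g(z_\beta)|\ge0.18\,\beta^2$ for all $\beta>0$.
\item $Q(\beta)\ge d/4$ for $\beta\ge4/3$.
\item $-\pi/2<\phi(\beta)\le1.4\,\beta$ for $0<\beta\le2$.
\item $\theta(z_\beta)<2\pi$ for $0<\beta\le2.4$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first derive two sum rules of a type due to Calogero \cite{C}. The function \eqref{e:shift} is a multiple of $H(t)=t-e_1t^2+e_2t^3-\cdots$, where $e_1,e_2$ are the elementary symmetric functions of the $y_n$. By \eqref{e:ode} it solves $4(1+t)H''+2(d+2)H'+m_1H=0$. Comparing coefficients gives $e_1=(d+2)/4$ and $24e_2=(d+2)(d+4)-m_1$, that is,
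\begin{equation}\label{e:sums}
\sum_{n\ge2}y_n=\frac{d+2}4,\qquad\sum_{n\ge2}y_n^2=\frac{4m_1-(d+2)(d+10)}{48}.
\end{equation}
Define
\[
S=\sum_{n\ge3}y_n,\qquad v=\Bigl(\sum_{n\ge3}y_n^2\Bigr)^{1/2},\qquad
c=\frac{(y_2+v)\,e^{v-S}}{(1+y_2)(1+v)},\qquad
q=1+\frac{16y_2^2}{9+16y_2^2}+\frac{16v^2}{9+16v^2}.
\]
By \eqref{e:sums} these are elementary functions of $d$, $j_{d/2,1}$ and $j_{d/2,2}$. With the zeros from \cite[Tables 9.5 and 10.6]{AS} we obtain the following values, accurate to one unit in the last digit.
\[
\begin{array}{c|cc|ccccc}
d&j_{d/2,1}&j_{d/2,2}&y_2&S&v&c&q\\\hline
2&3.83171&7.01559&0.4251&0.5749&0.2068&0.254&1.31\\
3&4.49341&7.72525&0.5113&0.7387&0.2588&0.250&1.42\\
4&5.13562&8.41724&0.5930&0.9070&0.3102&0.238&1.53\\
5&5.76346&9.09501&0.6710&1.0790&0.3610&0.221&1.63\\
6&6.38016&9.76102&0.7459&1.2541&0.4112&0.202&1.73\\
7&6.98793&10.41712&0.8181&1.4319&0.4609&0.182&1.82
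\end{array}
\]
All that we use is
\begin{equation}\label{e:used}
y_2\le0.82,\qquad S\le1.435,\qquad c\ge0.18,\qquad q\ge d/4 .
\end{equation}

(1) The function $(x-\log(1+x))/x^2=\int_0^1t(1+tx)^{-1}dt$ is decreasing, and $y_n\le v$ for $n\ge3$. Hence $\sum_{n\ge3}(y_n-\log(1+y_n))\ge v-\log(1+v)$, which means $\prod_{n\ge3}(1+y_n)\le(1+v)e^{S-v}$. Furthermore
\[
\prod_{n\ge2}(1+\beta^2y_n^2)\ge(1+\beta^2y_2^2)(1+\beta^2v^2)\ge\beta^2(y_2+v)^2 .
\]
Thus \eqref{e:line} gives $|g(z_\beta)|\ge c\beta^2$.

(2) The function $Q$ is increasing, and $Q(4/3)\ge q$ because $y_n\le v$ for $n\ge3$.

(3) The lower bound is obvious. For $\beta\le2$,
\[
\phi(\beta)\le S\beta-\bigl(\arctan\beta-\arctan(y_2\beta)\bigr)\le S\beta-\frac{(1-y_2)\beta}{1+\beta^2}\le(1.435-0.036)\beta .
\]

(4) For $\beta\le 2.4$ we have $\theta(z_\beta)\le\frac\pi2+\arctan2+2.4\cdot1.435<6.2$.
\end{proof}

The next lemma compares $|g|$ at different points of a ray.

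\begin{lemma}\label{l:mod}
Let $0\le s\le1$.
\begin{enumerate}
\item For $a\le m_1$ the ratio $|g(s(a+ib))|/|g(a+ib)|$ is non-increasing in $b>0$.
\item If $\beta\ge2.4$, then $|g(sz_\beta)|\le|g(z_\beta)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The square of the ratio is the product of the factors
\[
\frac{(m_n-sa)^2+s^2b^2}{(m_n-a)^2+b^2}=s^2+\frac{(m_n-sa)^2-s^2(m_n-a)^2}{(m_n-a)^2+b^2}.
\]
Each of them is non-increasing in $b$, since $m_n-sa\ge s(m_n-a)\ge0$.

(2) By (1) we may take $\beta=2.4$. Write $g(z)=(1-z/m_1)\tilde g(z)$. The second derivative of $t\mapsto\log|1-t(1+i\beta)|$ has the sign of $\beta^2-((1+\beta^2)t-1)^2$, which is positive for $0\le t\le1/2$. For $n\ge2$ we have $m_1/m_n=y_n/(1+y_n)<1/2$. Hence $s\mapsto\log|\tilde g(sz_\beta)|$ is convex on $[0,1]$, and
\begin{equation}\label{e:mod1}
|\tilde g(sz_\beta)|\le|\tilde g(z_\beta)|^s=\beta^{-s}|g(z_\beta)|^s .
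\end{equation}
For the remaining factor consider $\psi(s)=\beta^{2s}-(1-s)^2-\beta^2s^2$. Since $\psi'''>0$, it has at most three real zeros. Two of them are $0$ and $1$. As $\psi'(1)=2\beta^2(\log\beta-1)<0$ and $\psi(+\infty)=+\infty$, the third lies in $(1,\infty)$, and $\psi>0$ on $(0,1)$. This says that $|1-sz_\beta/m_1|\le\beta^s$. Together with \eqref{e:mod1} we get $|g(sz_\beta)|\le|g(z_\beta)|^s$. Finally, $|g(z_\beta)|\ge0.18\cdot2.4^2>1$ by Lemma \ref{l:num}(1).
\end{proof}

\subsection{Analysis of the critical line}

\begin{proposition}\label{p:line}
For all $\beta>0$ and $0\le s<1$ we have $\Im M_s(z_\beta)>0$.
\end{proposition}
\begin{proof}
For $\Im\zeta>0$ define
\[
\xi(\zeta)=\frac{\zeta f'(\zeta)}{|\zeta f'(\zeta)|}=-e^{i(\arg\zeta-\theta(\zeta))},\qquad
p(\zeta)=\Im\bigl(f(\zeta)\overline{\xi(\zeta)}\bigr).
\]
Thus $\xi(\zeta)$ is the unit tangent of the curve $s\mapsto f(s\zeta)$ at $s=1$, and $p(\zeta)$ is the distance of the tangent line from the origin. Taking imaginary parts in \eqref{e:pf} and multiplying by $|\zeta f'(\zeta)|=|\zeta g(\zeta)|/(2d)$ yields
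\begin{equation}\label{e:p}
p(\zeta)=\frac{\Im\zeta}{|\zeta|}\,|g(\zeta)|\,\biggl(1+\frac2d\sum_{n=1}^\infty\frac{|\zeta|^2}{|m_n-\zeta|^2}\biggr).
\end{equation}
Now fix $z=z_\beta$ and let
\[
h(s)=|zf'(z)|\,\Im M_s(z)=\Im\Bigl(\bigl(f(z)-f(sz)\bigr)\overline{\xi(z)}\Bigr),\qquad0\le s\le1 .
\]

\textbf{First step: $h(0)>0$.}
Since $\theta(z)-\arg z=\frac\pi2+\phi(\beta)$ and $f(0)=1$, we have
\[
h(0)=p(z)+\cos\phi(\beta).
\]
With $\kappa=\Im z/|z|$, the sum in \eqref{e:p} at $\zeta=z$ equals $Q(\beta)/\kappa^2$. By the inequality of arithmetic and geometric means and Lemma \ref{l:num}(1),
\begin{equation}\label{e:plow}
p(z)=|g(z)|\Bigl(\kappa+\frac{2Q(\beta)}{d\kappa}\Bigr)\ge0.18\,\beta^2\sqrt{8Q(\beta)/d}.
\end{equation}

Let $\beta\le4/3$. The square root in \eqref{e:plow} exceeds $1$. If $\phi(\beta)\le\pi/2$, then $\cos\phi(\beta)\ge0$ and we are done. Otherwise $\cos\phi(\beta)\ge\frac\pi2-\phi(\beta)$, and Lemma \ref{l:num}(3) gives
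\[
h(0)\ge0.18\,\beta^2-1.4\,\beta+\pi/2 .
\]
The right side decreases on $[0,4/3]$ and exceeds $0.02$ at $4/3$.

Let $\beta\ge4/3$. Then $p(z)\ge0.18\sqrt2\,\beta^2>0.254\,\beta^2$ by Lemma \ref{l:num}(2). For $\beta\ge2$ this exceeds $1$, which suffices. For $\beta\le2$ put $x=1.4\,\beta\in[1.86,2.8]$. Lemma \ref{l:num}(3) shows that $\cos\phi(\beta)\ge\cos x$, so
\[
h(0)\ge F(x):=0.129\,x^2+\cos x .
\]
The function $F$ is convex on $[1.86,2.8]$, with $F(2.46)>0.004$ and $|F'(2.46)|<0.005$. Therefore $F(x)>0.004-0.005\cdot0.6>0$.

\textbf{Second step: $h>0$ on $(0,1)$.}
Suppose not. Since $h(0)>0=h(1)$, the minimum of $h$ is then attained at some $s\in(0,1)$, and $h(s)\le0$. By \eqref{e:M},
\[
h'(t)=-|zf'(tz)|\,\sin\bigl(\theta(z)-\theta(tz)\bigr),
\]
so $\theta(z)-\theta(sz)$ is a positive multiple of $\pi$. As $\theta(tz)$ increases strictly with $t$, an odd multiple would give a strict local maximum of $h$. The multiple is therefore even, and this has two consequences. First, $\xi(sz)=\xi(z)$, whence
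\[
h(s)=p(z)-p(sz).
\]
Second, $\theta(z)>2\pi$, whence $\beta>2.4$ by Lemma \ref{l:num}(4).

We compare the three factors in \eqref{e:p} at $\zeta=sz$ and at $\zeta=z$. The first is the same at both points. The second is not larger at $sz$, by Lemma \ref{l:mod}(2). The third is strictly smaller at $sz$, because $\Re z\le m_n$ implies
\[
\frac{|sz|}{|m_n-sz|}=\frac{|z|}{|m_n/s-z|}<\frac{|z|}{|m_n-z|}.
\]
Hence $h(s)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}]
Fix $s\in[0,1)$ and let $\Omega=\{\Re z<m_1,\ \Im z>0\}$. By the integral in \eqref{e:M}, $\Im M_s$ is harmonic in $\Omega$, continuous on $\overline\Omega\setminus\{m_1\}$ and zero on $(-\infty,m_1)$. It is positive on the vertical part of the boundary by Proposition \ref{p:line}.

Near the corner $m_1$ we use
\[
\Im M_s(z)=\int_s^1\Bigl|\frac{g(tz)}{g(z)}\Bigr|\sin\bigl(\theta(z)-\theta(tz)\bigr)\,dt .
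\]
In $\Omega$ we have $\vartheta(z,m_1)<\pi/2$, while the sum of the other terms of $\theta(z)$ tends to $0$ as $z\to m_1$. So $\theta(z)<\pi$, and thus $\Im M_s(z)>0$, for all $z\in\Omega$ close to $m_1$.

Away from the corner, $|g(tz)/g(z)|$ is bounded uniformly in $t\in[0,1]$. Indeed, for $\Re z\le0$ every factor of this ratio is at most $1$. For $0\le\Re z\le m_1$ and $\Im z\ge1$, Lemma \ref{l:mod}(1) bounds it by its maximum on the segment where $\Im z=1$. What is left is a compact set free of zeros of $g$.

Hence $\Im M_s$ is bounded below in $\Omega$ and has non-negative lower limit at every finite boundary point. The Phragm\'en--Lindel\"of principle gives $\Im M_s\ge0$, and the strong maximum principle gives $\Im M_s>0$ in $\Omega$.

Consequently $\Im\int_DM_{|x|^2}(z)\,\nu(dx)>0$ whenever $\Re z\le m_1$ and $\Im z>0$, so no such $z$ solves \eqref{e:char}. By complex conjugation and Lemma \ref{l:red}(3), equation \eqref{e:char} has no solution at all with $\Re z\le m_1$. The theorem follows from Lemma \ref{l:red}(1), (2) and \eqref{e:gap}.
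\end{proof}

\section{Rate of Convergence: Dimension eight and higher}

We now show that the range of dimensions in Theorem \ref{t:low} cannot be enlarged. The mechanism is the one found in \cite{KW2}, where a strong drift makes the motion nearly periodic. In the ball such a drift is provided by the radial part of the Brownian motion itself.

\begin{theorem}\label{t:high}
Let $D$ be the unit ball in $\mathbb{R}^d$.
\begin{enumerate}
\item For every $d\ge8$ there is a jump distribution with $\gamma_1(\nu)<\lambda_1^D$. For $d\ge9$ one can take $\nu=\delta_0$. For any such $\nu$, no $\lambda\in\Sigma_\nu$ with $\Re\lambda<\lambda_1^D$ is real; in particular $\gamma_1(\nu)\notin\Sigma_\nu$.
\item For every $d\ge11$ we have $\gamma_1(\delta_0)<\lambda_0^D$ and $\gamma_1(\delta_0)<43$.
\end{enumerate}
\end{theorem}

One argument covers all $d\ge13$.

\begin{proposition}\label{p:large}
If $d\ge13$, then $f(z)=1$ has a solution with $0<\Re z<86$.
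\end{proposition}
\begin{proof}
For $a>0$ the number $f(a)$ is the mean of $\cos(\sqrt a\,x_1)$ over the unit sphere, so $|f(a)|<1$. By \eqref{e:fg}, $|f(a+ib)|$ has positive derivative in $b>0$ and tends to infinity with $b$. Hence there is a unique $b=b(a)>0$ with $|f(a+ib)|=1$, and it depends smoothly on $a$. Since $|f(ib)|>1$ for all $b>0$, we have $b(a)\to0$ as $a\to0$.

Put $z=a+ib(a)$ and $A(a)=\chi(z)$, so that $f(z)=e^{-iA(a)}$ and $A(0+)=0$. It is enough to show that $A(86)>2\pi$. Differentiation gives $1+ib'=-iA'f(z)/f'(z)$. Taking real parts and using \eqref{e:pf} we obtain
\[
\frac1{A'(a)}=\Im\frac{f(z)}{f'(z)}=4\sum_{n=1}^\infty\frac{b}{|m_n-z|}\cdot\frac{m_n}{|m_n-z|}.
\]
The first factor equals $\sin\vartheta(z,m_n)\le\vartheta(z,m_n)$. The second is at most $|z|/b$, because $m_nb/|z|$ is the distance from $m_n$ to the line $\mathbb{R}z$. As $\theta(z)<\chi(z)$, it follows that
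\begin{equation}\label{e:AA}
4AA'\ge b/|z| .
\end{equation}
Comparing the series and the product for $f$ gives Rayleigh's sums $\sum l_n^{-1}=\frac1{2d}$ and $\sum l_n^{-2}=\frac1{2d^2(d+2)}$. Therefore
\[
0=\sum_{n=1}^\infty\log\Bigl(1-\frac{2a}{l_n}+\frac{|z|^2}{l_n^2}\Bigr)\le-\frac ad+\frac{|z|^2}{2d^2(d+2)} .
\]
So $|z|^2\ge2d(d+2)a\ge390\,a$, and $b^2/|z|^2=1-a^2/|z|^2\ge1-a/390$. Integrating \eqref{e:AA} and using concavity of the integrand, we find
\[
2A(86)^2\ge\int_0^{86}\sqrt{1-a/390}\,da\ge43\bigl(1+\sqrt{304/390}\bigr)>80>8\pi^2 .\qedhere
\]
\end{proof}

In each of the five remaining dimensions it suffices to evaluate $f$ and $g$ at one point. The next lemma rests on the argument behind the Gauss--Lucas theorem.

\begin{lemma}\label{l:test}
Let $\varepsilon\ge0$ and $w\in\mathbb{C}$. Suppose that
\[
R:=\Re\biggl(\frac{(1+\varepsilon)g(w)+\frac{\varepsilon d}2\bigl(f(w)-g(w)\bigr)}{2d\bigl(1-f(w)\bigr)+\varepsilon wg(w)}-\frac1w\biggr)
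\]
is well defined and positive. Then $\gamma_1(\nu)<\frac12\Re w$ for some jump distribution $\nu$. If $\varepsilon=0$, this holds for $\nu=\delta_0$.
\end{lemma}
\begin{proof}
The function $\Phi(z)=2d(1-f(z))/z+\varepsilon g(z)$ is entire of order at most $1/2$, and $\Phi(0)=1+\varepsilon$. By \eqref{e:ode} and Hadamard's factorization theorem,
\[
R=\Re\frac{\Phi'(w)}{\Phi(w)}=\sum_{\zeta}\frac{\Re(w-\zeta)}{|w-\zeta|^2},
\]
where $\zeta$ runs through the zeros of $\Phi$. Hence some zero satisfies $\Re\zeta<\Re w$. Choose $x_n\in D$ with $|x_n|^2=1-1/n$ and let $\nu_n=(\delta_0+\varepsilon n\delta_{x_n})/(1+\varepsilon n)$. Then
\[
\frac{2d(1+\varepsilon n)}z\int_D\bigl(f(z|x|^2)-f(z)\bigr)\nu_n(dx)=\int_0^1g(tz)\,dt+\varepsilon n\int_{1-1/n}^1g(tz)\,dt\longrightarrow\Phi(z)
\]
locally uniformly. By Hurwitz's theorem, for large $n$ equation \eqref{e:char} with $\nu=\nu_n$ has a solution with real part less than $\Re w$. Now apply Lemma \ref{l:red}(2) and \eqref{e:gap}.
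\end{proof}

\begin{proof}[Proof of Theorem \ref{t:high}]
For $8\le d\le12$ we apply Lemma \ref{l:test} with the following data.
\[
\begin{array}{c|cc|ccc}
d&\varepsilon&w&f(w)&g(w)&R\\\hline
8&1/6&57+92i&0.591+0.345i&0.128+0.430i&0.46\\
9&0&64+120i&0.885-0.050i&0.451+0.354i&0.24\\
10&0&64+132i&0.905-0.006i&0.478+0.383i&0.26\\
11&0&66+144i&0.878-0.005i&0.492+0.371i&0.19\\
12&0&68+156i&0.852-0.006i&0.504+0.358i&0.14
\end{array}
\]
The last three columns are accurate to one unit in the last digit. They can be checked by summing the terms $k<20$ of the series \eqref{e:fg}; as $|w|\le172$ and $d\geq8$, the remainders are below $2\cdot43^{20}/(20!\,(4)_{20})<10^{-7}$. In every row $R>0$. By \cite[Tables 9.5 and 10.6]{AS},
\[
j_{4,1}^2>57.5,\qquad j_{9/2,1}^2>66.9,\qquad j_{5,1}^2>76.9,\qquad j_{11/2,1}^2>87.5 .
\]
Thus $\Re w<m_1$ for $d=8,9,10$, and $\Re w<\min(l_1,86)$ for $d=11,12$. For $d\ge13$, Proposition \ref{p:large} provides a solution of \eqref{e:char} for $\nu=\delta_0$ with $\Re z<86<j_{11/2,1}^2\le l_1$. This proves all the inequalities in the theorem. The assertion about non-real eigenvalues follows from Lemma \ref{l:red}(2) and (3).
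\end{proof}

\begin{remark}
The atoms of $\nu$ play no role. Under weak convergence of $\nu$ the left side of \eqref{e:char} converges locally uniformly in $z$, and it depends only on the law of $|x|$. By Hurwitz's theorem the conclusions of Theorem \ref{t:high} therefore also hold for suitable jump distributions with radial densities in $C_c^\infty(D)$. These belong to the class considered in \cite{KLPT}.
\end{remark}

\section{An efficient Markovian coupling}

In this section $D=(-1,1)$ and $\lambda=\lambda_1^D=\pi^2/2$. A coupling $(X,Y)$ is called Markovian if the pair is a Markov process and each coordinate is a BMJB with respect to the joint filtration; see \cite{BK} for the general theory of efficient Markovian couplings. We denote the coupling time by $\tau$.

\begin{theorem}\label{t:coupling}
Let $d=1$. For every jump distribution $\nu$ there are a Markovian coupling and a constant $C_\nu<\infty$ such that
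\[
e^{-\lambda_1^Dt}\le\sup_{x,y\in D}\mathbb{P}_{x,y}(\tau>t)\le C_\nu\,e^{-\lambda_1^Dt}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

As in \cite{KW} and \cite{BPT}, we switch between synchronous and mirror coupling. The final stage, which starts from symmetric positions, is that of \cite[Proposition 4]{KW}. What is new is the way of reaching such positions.

\subsection{Construction of the coupling}
Let $B$ be a Brownian motion, and let $J_1,J_2,\dots$ be independent with law $\nu$ and independent of $B$. Until the two copies meet, and between jumps, put
\[
dX_t=dB_t,\qquad dY_t=\begin{cases}\phantom{-}dB_t&\text{if }0<|X_t+Y_t|<1,\\-dB_t&\text{otherwise.}\end{cases}
\]
After meeting, both copies follow $dB_t$. Let $T_0=0$, and let $T_n$ be the $n$-th time at which at least one copy reaches $\partial D$. At time $T_n$ every copy on the boundary is moved to $J_n$.

Write $U=X+Y$ and $V=X-Y$. In the synchronous regime $V$ is constant and $dU=2\,dB$. In the mirror regime $U$ is constant and $dV=2\,dB$, so this regime lasts until the copies meet or a jump occurs. Hence there are at most two switches between consecutive jumps, and the process is defined pathwise, stage by stage. The rule depends only on the current position. By L\'evy's characterization both copies are driven by Brownian motions of the joint filtration, and $J_n$ is independent of the past before $T_n$. So we have a Markovian coupling.

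\subsection{Analysis of the construction}
Let
\[
\sigma=\inf\{t:|X_t|=|Y_t|\}=\inf\{t:U_tV_t=0\}.
\]
Note that $|U|+|V|=2\max(|X|,|Y|)$ and $\max(|U|,|V|)=|X|+|Y|$. Starting from $(x,y)$ with $|x|\ne|y|$, the process behaves as follows up to time $T_1\wedge\sigma$.

\textbf{First case: $|x|+|y|\ge1$.} The larger of $|U|$ and $|V|$ stays constant. The smaller one runs until it leaves $(0,\ell)$, where $\ell=2-|x|-|y|\le1$. If it leaves at $0$, time $\sigma$ is reached. If it leaves at $\ell$, one copy jumps while the other has modulus $|x|+|y|-1$.

\textbf{Second case: $|x|+|y|<1$.} First $|U|$ runs until it leaves $(0,1)$. If it leaves at $1$, then $|V|$ runs until it leaves $(0,1)$. If either of them leaves at $0$, time $\sigma$ is reached. If both leave at $1$, one copy jumps while the other is at the origin.

Let $T$ be the exit time of $u+2B$ from $(0,\ell)$, where $0<u<\ell\le1$. The standard formula for Brownian exit times gives
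\[
\mathbb{E}\bigl[e^{\lambda T};\text{ exit at }\ell\bigr]=\frac{\sin(\pi u/2)}{\sin(\pi\ell/2)}\le1,
\]
and by symmetry the same bound holds for an exit at $0$. In both cases we conclude that
\begin{equation}\label{e:round}
\mathbb{E}_{x,y}\bigl[e^{\lambda(T_1\wedge\sigma)}\bigr]\le3,\qquad
\mathbb{E}_{x,y}\bigl[e^{\lambda T_1};T_1<\sigma\bigr]\le1 .
\end{equation}
If one copy starts at $0$ and the other at $j$, we are in the second case with $|U_0|=|V_0|=|j|$. The last bound in \eqref{e:round} then improves to $\sin^2(\pi j/2)$.

\begin{proof}[Proof of Theorem \ref{t:coupling}]
On $\{T_n<\sigma\}$ let $r_n$ be the modulus at time $T_n$ of the copy which does not jump. The two cases show that $r_1<1$ and $r_{n+1}=(r_n+|J_n|-1)^+$. Hence $r_n=0$ for $n>N$, where
\[
N=\min\Bigl\{n:\sum_{i=1}^n(1-|J_i|)\ge1\Bigr\}.
\]
This is a stopping time for $(J_i)$, and $\mathbb{E}N<\infty$ by Wald's identity. We condition on the whole sequence $(J_i)$ and apply the strong Markov property of $B$ at $T_1,T_2,\dots$. By \eqref{e:round} and its improvement,
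\[
\mathbb{E}_{x,y}\bigl[e^{\lambda T_n};T_n<\sigma\,\big|\,(J_i)_{i\geq1}\bigr]\le\prod_{N<i<n}\sin^2(\pi J_i/2),
\]
where an empty product is $1$. Put $\rho=\int_D\sin^2(\pi j/2)\,\nu(dj)<1$. The variables $J_{N+1},J_{N+2},\dots$ are independent with law $\nu$, so
\[
\sum_{n=0}^\infty\mathbb{E}_{x,y}\bigl[e^{\lambda T_n};T_n<\sigma\bigr]\le\mathbb{E}N+1+\frac1{1-\rho}=:K_\nu .
\]
With the first bound in \eqref{e:round}, this shows that $\sigma<\infty$ almost surely and $\mathbb{E}_{x,y}[e^{\lambda\sigma}]\le3K_\nu$ for all $x,y$.

At time $\sigma$ either the copies have met or $Y_\sigma=-X_\sigma$. In the latter case they remain mirror images until they meet at $0$, or reach $\partial D$ together and jump to the same point. Thus $\tau-\sigma$ is either zero or a Brownian exit time from $(0,1)$. The lowest Dirichlet eigenvalue of this interval is $\lambda$. So there is an absolute constant $C_0\ge1$ such that, from any starting point, the exit time exceeds $t$ with probability at most $C_0e^{-\lambda t}$, for all $t\in\mathbb{R}$. Therefore
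\[
\mathbb{P}_{x,y}(\tau>t)\le C_0\,\mathbb{E}_{x,y}\bigl[e^{-\lambda(t-\sigma)}\bigr]\le3C_0K_\nu\,e^{-\lambda t}.
\]

For the lower bound we use the symmetry argument of \cite[Proposition 1]{KW}. The first jump time has the same law under $\mathbb{P}_{1/2}$ and $\mathbb{P}_{-1/2}$, so the paths which have jumped cancel in the difference
\[
\mathbb{E}_{1/2}[\sin\pi X_t]-\mathbb{E}_{-1/2}[\sin\pi X_t].
\]
Since $\sin\pi x$ is a Dirichlet eigenfunction in $D$ with eigenvalue $\lambda$, the difference equals $2e^{-\lambda t}$. On the other hand it is at most $2\,\mathbb{P}_{1/2,-1/2}(\tau>t)$.
\end{proof}

\section{Remaining questions}

By Theorems \ref{t:low} and \ref{t:high}, the inequality $\gamma_1(\nu)>\lambda_0^D$ holds in the ball for all $\nu$ if $d\le7$, and fails for some $\nu$ if $d\ge11$. We have not decided the cases $d=8,9,10$. Nor do we treat jump distributions that depend on the exit point, which are the subject of the open problem in \cite{KW}.

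Our proof of Theorem \ref{t:low} is analytic, and our coupling is confined to $d=1$. Its last stage does extend to balls. Once $|X|=|Y|$, reflection in the bisecting hyperplane couples the copies at the exit time from a half-ball, whose lowest Dirichlet eigenvalue is $\lambda_1^D$. What is missing is a sufficiently fast coupling of the radial parts, and by Theorem \ref{t:high} any such construction has to depend on the restriction $d\le7$.

\medskip
\noindent\textbf{Open Problem:} For which $d\in\{2,\dots,7\}$ does BMJB in the ball admit an efficient Markovian coupling for every jump distribution?

\end{document}
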